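# Caching and Coded Multicasting with Random Demands: Universal Gaps and Asymptotically Exact Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the shared link network in which a server with $m$ files serves $n$ users, each caching $M$ files and drawing a request from a distribution $\mathbf q$. Ji, Tulino, Llorca and Caire proved that Random Least-Frequently-Used (RLFU) caching is order-optimal for Zipf demands. Later work gave a constant gap for every $\mathbf q$, with a constant in the tens. We show that RLFU with memory sharing is within a factor $4$ of the optimal average rate $R^*$ for all $n,m,M,\mathbf q$, and that a second scheme achieves at most $2R^*+2$. We then go below the factor $2$, which was the state of the art even for uniform demands. For large caches and many requests, RLFU is asymptotically exactly optimal among all linear placements and among all placements that encode the files separately. If the caches hold a vanishing fraction of the popular files, it is also within a factor $3/2$ of every scheme. Exact optimality against nonlinear placements that mix files remains open.

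## I. Introduction

Caches at the receivers allow one coded transmission to serve many different requests [2], [3]. When requests are random, a placement must balance this multicasting gain against the benefit of storing popular files. RLFU [1] does so by caching an equal fraction of each of the $\widetilde m$ most popular files and nothing else. This paper asks how close that rule comes to the information theoretic optimum.

### A. Related work

The random demand problem was introduced in [4]. The main result of [1] is that RLFU is order-optimal, as $m\to\infty$, for Zipf demands with parameter $\alpha\ne1$. Its constants depend on $\alpha$ and on the scaling regime. Zhang, Lin and Wang [5] placed the caching threshold at popularity $1/(nM)$ and achieved $87R^*+2$ for arbitrary $\mathbf q$. The journal version of [5] has a purely multiplicative gap, which we recall as $55$.

For uniform demands, the gap was reduced in [6], [7], and then to $2.00884$ by Yu, Maddah-Ali and Avestimehr [8]. For large libraries, [8] gives a factor $2$, and the exact tradeoff for at most five users or for large caches. The constant $2.00884$ is still the one quoted in recent work [9]. The exact tradeoff is also known under uncoded placement [10], [11], and under linear coding for three users and three files [12].

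### B. Contributions

1. For all parameters and all $\mathbf q$, RLFU is within a factor $4$ of optimal, and within a factor $3$ when $M\ge3$. A "transposed" scheme achieves $2R^*+2$ (Theorem 3).
2. When the cached files are requested often, we determine the leading term of the optimal rate, including its constant, for linear and for separable placements. The delivery may be arbitrary (Theorem 4). For Zipf demands this holds for every $\alpha\geq0$.
3. For unrestricted schemes and uniform demands, we reduce the gap from $2$ to $3/2+o(1)$ when $1\ll M\ll m$, for any number of users (Theorem 5).
4. For any fixed number of users and $m\to\infty$, no linear placement improves on the corner points of the Maddah-Ali–Niesen scheme (Theorem 5).

Section II gives the model, Section III the schemes, Section IV the lower bounds and Section V the optimality results. The longer proofs are in the appendices.

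## II. Network Model and Problem Formulation

We use the model of [1]. The files $W_1,\dots,W_m$ have $F$ bits each. User $u$ stores a function $Z_u$ of the library, of at most $MF$ bits, where $0\le M\le m$. The requests $d_1,\dots,d_n$ are i.i.d. with law $\mathbf q$, where $q_1\ge\dots\ge q_m$. The server broadcasts $X_{\mathbf d}$, and user $u$ decodes $W_{d_u}$ from $(Z_u,X_{\mathbf d})$. The rate is the expected length of $X_{\mathbf d}$ divided by $F$, and $R^*$ is its infimum as $F\to\infty$.

**Definition 1.** A placement is *linear* if every $Z_u$ is a linear function of the library over a finite field. It is *separable* if $Z_u=(Z_{u,1},\dots,Z_{u,m})$, where $Z_{u,f}$ is any function of $W_f$. The optimal rates in these classes, with unrestricted delivery, are $R^*_{\rm lin}$ and $R^*_{\rm sep}$.

Uncoded placements belong to both classes.

In the converse proofs the files are independent and uniform, and entropy is measured in files. Then $H(Z_u)\le M$, and the rate is at least $\mathbb E\,H(X_{\mathbf d})-o(1)$. The error criterion of [1] is a supremum over libraries. For large $F$ it therefore forces exact decoding of every demand of positive probability. We repeatedly use the following fact: if $A$ is a function of $(Y,Z)$, then for any $G$,

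$$H(Y|G)\ge H(A|G,Z)+H(Y|G,Z,A).\tag{1}$$

We write $\bar M=\max\{M,1\}$ and

$$\Psi(b)=\sum_{f=1}^m\min\{nq_f,\,b\},\qquad b>0 .$$

The function $\Psi$ is concave and nondecreasing.

## III. Achievable Schemes

We recall the scheme of [3] for $K$ users and a fraction $x\in(0,1]$. Split each file into subfiles $W_{f,T}$, $T\subseteq[K]$, of size $x^{|T|}(1-x)^{K-|T|}$. User $u$ stores those with $u\in T$. For each nonempty $T$ the server sends $\bigoplus_{u\in T}W_{d_u,T\setminus\{u\}}$. All users decode, and the total length is at most $1/x-1$.

RLFU applies this scheme to the files $1,\dots,\widetilde m$ and unicasts the other requests. It achieves the memory–rate pairs

$$\Big(x\widetilde m,\ \ \frac1x-1+n\sum_{f>\widetilde m}q_f\Big).\tag{2}$$

Sending each requested file once achieves $(0,\Psi(1))$. Let $R^{\rm RLFU}$ be the best rate obtained by memory sharing among these points.

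**Lemma 1.** $R^{\rm RLFU}\le\sup_{0<b\le1/\bar M}\big(\Psi(b)-bM\big)$.

*Proof.* The case $M=0$ is clear. Otherwise, convex duality gives $R^{\rm RLFU}=\sup_{\lambda>0}(V(\lambda)-\lambda M)$, where $V(\lambda)$ is the infimum of $R'+\lambda M'$ over the points $(M',R')$ above. Caching the files with $nq_f>\lambda x$ gives $V(\lambda)\le 1/x-1+\Psi(\lambda x)$.

If $\lambda\le1/\bar M$, take $x=1$ and $b=\lambda$. If $M\ge1$ and $\lambda>1/M$, take $x=1/(\lambda M)$ and $b=1/M$. If $M<1<\lambda$, use $V(\lambda)\le\Psi(1)$ and $b=1$. ∎

The next scheme exchanges the roles of caches and transmissions. A duality of this kind is known for two users and two files; see [13, Remark 2].

**Lemma 2.** The rate $R^{\rm T}=\Psi\big(1/(M+1)\big)$ is achievable.

*Proof.* Let $x=1/(M+1)$ and $S=\{f:nq_f>x\}$. Treat each of the $m^n$ demand vectors as a virtual user, and apply the scheme of [3] to these virtual users and the files in $S$.

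Real user $u$ stores the *multicast message* for the instance in which virtual user $\mathbf d$ requests $d_u$. Virtual users with $d_u\notin S$ are omitted. This takes memory at most $1/x-1=M$.

On demand $\mathbf d$, the server sends the *cache content* of virtual user $\mathbf d$, of size $x|S|$, and unicasts the requests outside $S$. A user with $d_u\in S$ now has the same data as that virtual user, and so decodes $W_{d_u}$. ∎

Finally, let $h(t)$ be the piecewise linear function with $h(j)=1/(j+1)$ at the integers $j\ge0$. With $K$ users, $N$ files and $t=KM/N$, the uncoded placement of [2] serves every demand at rate

$$R^{\rm MN}(K,t)=(K+1)h(t)-1 .$$

At integer $t$ this equals $(K-t)/(t+1)$.

## IV. Rate Lower Bounds

Our first bound thins the requests, as the genies of [1] and [5] do, and adds caches one at a time, as in [7], [8]. It performs both steps in a single pass over the users.

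**Theorem 1.** Let $b>0$, $\nu=\Psi(b)/b$ and $\kappa=2\bar M+10/7$. Then

$$R^*\ge\Psi(b)\Big(1-\frac{b(M+1)}2\Big)-bM,\tag{3}$$

$$R^*\ge\frac{\nu-M}{\kappa}\Big(1-\exp\big(-\kappa(1-e^{-b})\big)\Big).\tag{4}$$

*Proof.* See Appendix A. ∎

For the sharper bounds, consider the *$(K,N)$ system*. It has $K\le N$ users, $N$ files and cache size $M\le N$, and the demand is uniform over the vectors with distinct entries.

**Theorem 2.** Let $R=\mathbb E\,H(X_{\mathbf d})$ for a scheme in the $(K,N)$ system.

(a) If the placement is linear, then
$$R\ge\frac{K-t'}{1+t'},\qquad t'=\frac{KM}{N-K+1}.$$

(b) If the placement is separable, then $R\ge R^{\rm MN}(K,KM/N)$.

(c) For any placement, let $s=\lceil N/(M+1)\rceil$. If $K\ge s$ and $\Delta=\lceil N/(K-s+1)\rceil$, then
$$(R+1)(M+1)\ge\frac{4N^2}{3\big(2N+2+(s+9)\Delta\big)}.$$

*Proof.* See Appendix B for (a), and Appendix C for (b) and (c). ∎

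The genie of [1] transfers these bounds to random demands.

**Lemma 3.** Let $K\le\ell\le m$ and $M\le \ell$. Let $J$ be the number of distinct values among $\mathrm{Binomial}(n,\ell q_\ell)$ uniform draws from $[\ell]$. In each class of placements, the optimal average rate is at least $\mathbb P(J\ge K)$ times the optimal rate of the $(K,\ell)$ system.

*Proof.* Retain a request for $f\le\ell$ with probability $q_\ell/q_f$, and discard all other requests. Scan the users in order, accepting those whose retained request is new. The number accepted has the law of $J$.

Condition on $J\ge K$ and on the identities of the first $K$ accepted users. Their requests form a uniform vector of distinct elements of $[\ell]$. Extend each such vector to the full demand, of positive probability, with the smallest $H(X_{\mathbf d})$. Then fix the files beyond $\ell$ at a value that minimizes the average conditional entropy of the transmission.

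The result is a scheme for the $(K,\ell)$ system whose rate is at most the conditional average rate. Its placement is in the same class, since an additive constant in a linear cache is irrelevant. ∎

## V. Order-Optimality and Exact Optimality

### A. Arbitrary demand distributions

**Theorem 3.** For all $n,m,M,\mathbf q$,

$$R^{\rm RLFU}\le\frac{2+10/(7\bar M)}{1-e^{-2}}\,R^*\le 4R^*,\qquad R^{\rm T}\le2R^*+2 .$$

For $M>0$, also $R^{\rm RLFU}\le2(1+1/M)R^*+1$.

*Proof.* Let $g(b)=1-\exp(-\kappa(1-e^{-b}))$. By (4),
$$\Psi(b)-bM=b(\nu-M)\le\frac{\kappa b}{g(b)}R^*.$$
Since $g$ is concave and $g(0)=0$, the ratio $b/g(b)$ is nondecreasing. By Lemma 1, it suffices to evaluate it at $b=1/\bar M$, where $\kappa b=2+10b/7$.

The function $b/(1-e^{-b})$ is convex, with values $1$ at $b=0$ and less than $12/7$ at $b=1$. It is therefore at most $1+5b/7$ on $(0,1]$. Hence $\kappa(1-e^{-b})\ge2$, which proves the first claim.

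The second claim is (3) with $b=1/(M+1)$.

For the third, let $b\le1/M$ and apply (3) at $b'=bM/(M+1)$. Concavity gives $\Psi(b')\ge\Psi(b)M/(M+1)$. Thus $\Psi(b)-bM\le2(1+1/M)R^*+bM$, and Lemma 1 applies. ∎

In particular, whenever $R^*\to\infty$, the gap is at most $2+o(1)$, uniformly in $\mathbf q$ and $M$.

### B. Regime of many requests

**Theorem 4.** Consider a sequence of networks and of indices $\ell\le m$ such that

$$M\to\infty,\qquad\liminf\ell/M>1,\qquad nMq_\ell\to\infty,\qquad n\sum_{f>\ell}q_f=o(\ell/M).$$

Then $R^{\rm RLFU}$, $R^*_{\rm lin}$ and $R^*_{\rm sep}$ all equal $(1+o(1))(\ell/M-1)$. If also $\ell/M\to\infty$, then $R^{\rm RLFU}\le(3/2+o(1))R^*$.

*Proof.* The upper bound is (2) with $\widetilde m=\ell$ and $x=M/\ell$.

For the lower bounds, let $\tau=\sqrt{\min\{M,nMq_\ell\}}\to\infty$ and $K=\lceil\tau\ell/M\rceil=o(\ell)$. In Lemma 3,
$$\mathbb EJ=\ell\big(1-(1-q_\ell)^n\big)\ge\tau^2\ell/(2M).$$
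Also $\operatorname{Var}J\le\mathbb EJ$, because the events that different files are drawn are negatively correlated. Hence $\mathbb P(J\ge K)\to1$.

Apply Theorem 2 with $N=\ell$. We have $t'\sim KM/\ell\to\infty$, so (a) and (b) both give $(1-o(1))(\ell/M-1)$. If $\ell/M\to\infty$, then $(s+9)\Delta=o(\ell)$, so (c) gives $(2/3-o(1))\ell/M$. ∎

**Corollary 1.** Let $\mathbf q$ be Zipf with parameter $\alpha$, and let $M\to\infty$ with $\limsup M/m<1$. Suppose that $nM$ grows faster than $m$ if $\alpha<1$, faster than $m\log m$ if $\alpha=1$, and faster than $m^\alpha$ if $\alpha>1$. Then Theorem 4 holds with $\ell=m$.

*Proof.* In each case the hypothesis says that $nMq_m\to\infty$. ∎

### C. Uniform demands

**Theorem 5.** Let $\mathbf q$ be uniform and $t=nM/m$.

(a) Fix $n$ and $t$, and let $m\to\infty$. Then $R^*_{\rm sep}\to R^{\rm MN}(n,t)$. If $t$ is an integer, then also $R^*_{\rm lin}\to(n-t)/(t+1)$.

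(b) If $M\to\infty$ and $m/M\to\infty$, with $n$ arbitrary, then $R^{\rm MN}(n,t)\le(3/2+o(1))R^*$.

*Proof.* For (a), the requests are distinct with probability tending to one. Use Lemma 3 and Theorem 2 with $K=n$ and $N=m$.

For (b), pass to a subsequence with $t\to t_0\in[0,\infty]$. We have $R^{\rm MN}\le nh(t)=(m/M)\,t\,h(t)$. For $t=j+\theta$ with $j$ an integer and $\theta\in[0,1]$,
$$h(t)=\frac{j+2-\theta}{(j+1)(j+2)}\le\frac1{t+3/4},$$
since $(j+11/8)^2\le(j+1)(j+2)$.

*Case $t_0\le3$.* Let $\tau=\min\{t,1\}$. Then (3) with $b=\tau/M$ gives $R^*\ge(1-o(1))(m/M)\,\tau(1-\tau/2)$. This suffices, because $th(t)=t(1-t/2)$ on $[0,1]$ and $th(t)\le3/4$ on $[1,3]$.

*Case $3<t_0<\infty$.* Here $n\to\infty$ and $n=o(m)$, so Lemma 3 applies with some $K\sim n$ and $\mathbb P(J\ge K)\to1$. Moreover $(s+9)\Delta/m\to1/(t_0-1)$. Theorem 2(c) gives
$$R^*\ge(1-o(1))\,\frac mM\cdot\frac23\cdot\frac{2t_0-2}{2t_0-1}.$$
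For $t_0\ge3$, the last fraction is at least $t_0/(t_0+3/4)$.

*Case $t_0=\infty$.* Use Theorem 4 with $\ell=m$. ∎

Since $R^{\rm MN}$ is a worst-case guarantee, Theorem 5 also holds for the min-max rate.

## VI. Discussion and Conclusions

The natural conjecture is that $R^*\sim\ell/M-1$ under the hypotheses of Theorem 4, with no restriction on the placement. We have not proved it. We have shown that a counterexample must be nonlinear and must code across files. When $\ell/M\to\infty$, it can save at most one third of the rate.

The constant $4$ in Theorem 3 is not claimed to be sharp. The exact leading constant also remains open when the uncached files contribute a fixed share of the rate.

## Appendix A: Proof of Theorem 1

We will use, for $x>0$,

$$\sum_{k\ge1}(1-k/x)^+\ge\frac{x-1}2,\qquad\sum_{k\ge1}k(1-k/x)^+\ge\frac{x^2-1}6.\tag{5}$$

Both are trivial for $x<1$ and are equalities at integer $x$. Between consecutive integers the left sides are concave and the right sides are convex, so (5) follows.

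Let $a=b/n$ and $\widetilde q_f=\min\{q_f,a\}$, so that $\sum_f\widetilde q_f=a\nu$. Retain a request for $f$ with probability $\widetilde q_f/q_f$. Scan the users in order, and accept a user whose request is retained and differs from all requests accepted earlier. Let $J_u$ be the number accepted among the first $u$ users, and let $J=J_n$. Let $G_u$ consist of the caches and requested files of the users accepted before $u$. By (1),

$$H(X_{\mathbf d})\ge\sum_{u\text{ accepted}}H(W_{d_u}|G_u,Z_u).$$

Condition on the history before user $u$, and let $A$ be the set of the $k-1$ files accepted so far. User $u$ is accepted with probability
$$\pi=\sum_{f\notin A}\widetilde q_f\ge a(\nu+1-k).$$
Let $Z$ denote the $k$ caches in $(G_u,Z_u)$. Independence of the files gives $\sum_{f\notin A}I(W_f;Z|W_A)\le kM$. The expected contribution of user $u$ is therefore at least

$$(\pi-akM)^+.\tag{6}$$

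### A. Proof of (3)

Summing (6) gives
$$R^*\ge\mathbb EJ-aM\sum_{u=1}^n(1+\mathbb EJ_{u-1}).$$
Here $\mathbb EJ_{u-1}\le(u-1)a\nu$, and
$$\mathbb EJ=\sum_f\big(1-(1-\widetilde q_f)^n\big)\ge\Psi(b)(1-b/2).$$
This proves (3).

### B. Proof of (4)

We may assume $\nu>M$. Let $x=(\nu+1)/(M+1)$, and put
$$w_k=1-\frac{kM}{\nu+1-k}\quad(k<x),\qquad w_k=0\quad(k\ge x).$$
Then (6) is at least $\pi w_k$, so $R^*\ge\mathbb E\sum_{k\le J}w_k$.

Let $\Sigma=\sum_kw_k$ and $\beta=1-w_1/\Sigma$. The sequence $w_k$ is concave on its support, hence log-concave. It has the same first term and the same sum as $w_1\beta^{k-1}$. The difference $w_k-w_1\beta^{k-1}$ is therefore first nonnegative and then nonpositive, and
$$\sum_{k\le J}w_k\ge\Sigma(1-\beta^J).$$

Mark each file independently with probability $1-\beta$. Then $\mathbb E\beta^J$ is the probability that no accepted file is marked. Thus
$$\mathbb E\beta^J=\mathbb E\Big(1-\sum_{f\text{ marked}}\widetilde q_f\Big)^n\le\prod_f\Big(1-(1-\beta)(1-e^{-n\widetilde q_f})\Big)\le e^{-(1-\beta)\nu(1-e^{-b})},$$
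where the last step uses the concavity of $1-e^{-z}$. Since $(1-\beta)\nu=(\nu-M)/\Sigma$,
$$R^*\ge\Sigma\Big(1-\exp\big(-(\nu-M)(1-e^{-b})/\Sigma\big)\Big).$$

The right side increases with $\Sigma$, so it remains to show that $\Sigma\ge(\nu-M)/\kappa$. For $k<x$,
$$w_k=\Big(1-\frac kx\Big)\frac{\nu+1}{\nu+1-k}\ge\Big(1-\frac kx\Big)\Big(1+\frac k{\nu+1}\Big).$$
By (5),
$$\Sigma\ge\frac{x-1}2\Big(1+\frac1{3(M+1)}\Big)=(\nu-M)\frac{3M+4}{6(M+1)^2}.$$
Finally, $6(M+1)^2/(3M+4)=2M+\frac43+\frac{2}{3(3M+4)}$. This is increasing in $M$ and is at most $2M+10/7$ for $M\ge1$, so it is at most $\kappa$. ∎

## Appendix B: Proof of Theorem 2(a)

By restricting scalars, we may work over a prime field. Let $V$ be the space of linear forms on the library. We identify a linear function of the library with the subspace of $V$ spanned by its coordinates. Its entropy is then its dimension, measured in files.

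### A. Nonlinear transmissions

The next lemma is a finite Brascamp–Lieb inequality; see [16]. We include a proof by the doubling method, as used for example in [17].

**Lemma 4.** Let $\xi$ be uniform on a finite vector space over a prime field. Let $L_1,\dots,L_K$ be linear maps on this space, and let $\sigma\ge0$. If
$$\sum_vI(X;L_v\xi)\le\sigma I(X;\xi)$$
holds for every linear function $X$ of $\xi$, then it holds for every random variable $X$.

*Proof.* Define $D(\eta)=\sum_vH(L_v\eta)-\sigma H(\eta)$. The inequality says that the average of $D$ over the conditional laws of $\xi$ given $X$ is at least $D(\xi)$. The hypothesis says that $D(\eta)\ge D(\xi)$ whenever $\eta$ is uniform on a coset of a subspace. It suffices to show that some such $\eta$ minimizes $D$.

Let $\eta$ be a minimizer of largest entropy, and let $\eta'$ be an independent copy. For linear $L$,
$$2H(L\eta)\ge H\big(L(\eta+\eta')\big)+H(L\eta\,|\,\eta+\eta'),$$
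with equality when $L$ is the identity. So $2D(\eta)$ is at least $D(\eta+\eta')$ plus an average of values of $D$. Hence $\eta+\eta'$ is also a minimizer, and $H(\eta+\eta')\le H(\eta)$.

It follows that $\eta+\eta'$ is independent of $\eta'$. The law of $\eta$ is then invariant under translation by differences of its support points, so it is uniform on a coset. ∎

### B. The slope filtration

We use the Harder–Narasimhan filtration [14], in its form for families of subspaces [15]. For subspaces $Y_1,\dots,Y_K$ of $V$, let
$$\deg T=\sum_v\dim(T\cap Y_v).$$
This function is supermodular. So for $\lambda>0$ there is a unique largest subspace $U_\lambda$ maximizing $\deg T-\lambda\dim T$, and $U_\lambda$ decreases with $\lambda$.

Together with $0$ and $V$, these subspaces form a chain $0=V_0\subset\dots\subset V_r=V$. Its members are the vertices of the upper concave hull of the points $(\dim T,\deg T)$. Put
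$$p_j=\dim V_j-\dim V_{j-1},\qquad\sigma_j=\frac{\deg V_j-\deg V_{j-1}}{p_j}.$$
Then $\sigma_1>\dots>\sigma_r\ge0$, and $U_\lambda=V_i$ with $i=|\{j:\sigma_j\ge\lambda\}|$. Moreover,

$$\deg T-\deg V_{j-1}\le\sigma_j(\dim T-\dim V_{j-1})\qquad\text{for }V_{j-1}\subseteq T\subseteq V_j.\tag{7}$$

**Lemma 5.** For every random variable $X$,
$$\int_0^\infty\sum_vI(X;Y_v|U_\lambda)\,\frac{d\lambda}{\lambda^2}\le H(X).$$

*Proof.* Let $Y_{v,j}=(Y_v\cap V_j)+V_{j-1}$ and $\rho_j=I(X;V_j|V_{j-1})$. Given the value of $V_{j-1}$, inequality (7) is the hypothesis of Lemma 4 for the subspaces $Y_{v,j}/V_{j-1}$ of $V_j/V_{j-1}$. Hence
$$\sum_vI(X;Y_{v,j}|V_{j-1})\le\sigma_j\rho_j .$$

Since $(Y_v+V_{j-1})\cap V_j=Y_{v,j}$, the variables $Y_v$ and $V_j$ are independent given $Y_{v,j}$. Therefore
$$I(X;Y_v|V_{j-1})=I(X;Y_{v,j}|V_{j-1})+I(X;Y_v|Y_{v,j})\le I(X;Y_{v,j}|V_{j-1})+I(X;Y_v|V_j).$$

Iterating gives $\sum_vI(X;Y_v|U_\lambda)\le\sum_{j:\sigma_j<\lambda}\sigma_j\rho_j$. The integral is thus at most $\sum_j\rho_j\le H(X)$. ∎

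### C. Removing the dependence on one request

Fix a demand $\mathbf d$, and let $U_\lambda$ be the filtration of the family $Y_v=Z_v+W_{d_v}$. Decodability gives $I(X_{\mathbf d};Y_v|U_\lambda)\ge H(W_{d_v}|Z_v,U_\lambda)$. However, $U_\lambda$ depends on $d_v$, so we cannot yet average over $d_v$.

For the span $E$ of a set of $K-1$ files, let $U^E_\lambda\subseteq V$ be the preimage of the filtration of the caches in $V/E$. Equivalently, $U^E_\lambda$ is the largest $T\supseteq E$ maximizing $\deg_ET-\lambda\dim T$, where
$$\deg_ET=\sum_w\dim\big(T\cap(Z_w+E)\big).$$

**Lemma 6.** If $E=\sum_{w\ne v}W_{d_w}$, then $U_{\lambda+1}\subseteq U^E_\lambda$.

*Proof.* Let $A=U_{\lambda+1}$, $B=U^E_\lambda$ and $\delta=\dim(A+B)-\dim B$. Optimality of $A$ gives
$$\deg A-\deg(A\cap B)\ge(\lambda+1)\delta .$$
User $v$ contributes at most $\delta$ to the left side. For $w\ne v$ we have $Y_w\subseteq Z_w+E$. So there is an injection
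$$\frac{A\cap Y_w}{A\cap B\cap Y_w}\hookrightarrow\frac{(A+B)\cap(Z_w+E)}{B\cap(Z_w+E)} .$$
Hence $\deg_E(A+B)-\deg_EB\ge\lambda\delta$, and $A+B$ is also a maximizer. Since $B$ is the largest one, $A\subseteq B$. ∎

Write $E_v=\sum_{w\ne v}W_{d_w}$. Lemmas 5 and 6 give
$$H(X_{\mathbf d})\ge\sum_v\int_0^\infty H\big(W_{d_v}\,\big|\,Z_v,U^{E_v}_\lambda\big)\frac{d\lambda}{(1+\lambda)^2}.$$

Given the other requests, $d_v$ is uniform on $N'=N-K+1$ files, which together with $E_v$ span $V$. By subadditivity, the average of the entropy above is at least $\operatorname{codim}(Z_v+U^{E_v}_\lambda)/N'$. For every $v$, the space $E_v$ is the span $E$ of a uniformly random set of $K-1$ files. Therefore
$$R\ge\frac1{N'}\,\mathbb E\int_0^\infty\sum_v\operatorname{codim}(Z_v+U^E_\lambda)\frac{d\lambda}{(1+\lambda)^2}.$$

Now let $p_j,\sigma_j$ refer to the filtration of the caches in $V/E$. Then $\sum_jp_j=N'$ and $\sum_jp_j\sigma_j\le KM$. Counting dimensions gives
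$$\sum_v\operatorname{codim}(Z_v+U^E_\lambda)=\sum_{j:\sigma_j<\lambda}p_j(K-\sigma_j).$$
Integrating,
$$R\ge\mathbb E\sum_j\frac{p_j}{N'}\cdot\frac{K-\sigma_j}{1+\sigma_j}\ge\frac{K-t'}{1+t'}.$$
The last step is Jensen's inequality, since $(K-\sigma)/(1+\sigma)$ is convex and decreasing in $\sigma$. ∎

## Appendix C: Proof of Theorem 2(b) and (c)

Relabel the users and the files by independent uniform permutations, and average all entropies over the labels. Let $W$ denote the whole library, and define
$$\varphi_k(j)=H(W|Z_{\le k},W_{\le j}),\qquad z_k(j)=H(Z_{k+1}|Z_{\le k},W_{\le j})=\varphi_k(j)-\varphi_{k+1}(j).$$
Let $r_k=H(X_{\mathbf d}|Z_{\le k},W_{\le k})$, where $\mathbf d$ has distinct entries and $d_u=u$ for $u\le k$. By symmetry, $r_k$ does not depend on the choice of such $\mathbf d$, and $r_0=R$.

### A. A staircase of demands

The next lemma combines many demands, in the spirit of [8, Theorem 4]. That theorem obtains the lines (8) below for all placements, but only in a large-memory range.

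**Lemma 7.** Let $k<K$, and let $\Delta$ be a positive integer with $L=\lceil(N-k)/\Delta\rceil\le K-k$. Then
$$\sum_{v=0}^{L-1}z_k(k+v\Delta)\ge\sum_{p\ge1}\big(\varphi_k(k)+\Delta-p\Delta(r_k+1)\big)^+ .$$

*Proof.* Let $G=(Z_{\le k},W_{\le k})$. Split the remaining files into consecutive blocks $B_0,\dots,B_{L-1}$ of size $\Delta$, the last possibly shorter. Blocks with larger index are empty.

For $1\le i\le L\Delta$, choose a demand $\mathbf d^{(i)}$ with distinct entries as follows. Each user $u\le k$ requests file $u$. For $0\le v<L$, user $k+1+v$ requests file $k+v\Delta+i$ whenever that file exists. Let $Y_p$ consist of the transmissions for $i\le p\Delta$.

User $k+1+v$ decodes $B_{v+p-1}$ from $Y_p$ and its cache $Z$. By (1),
$$H(Z|G,Y_{p-1},B_{<v+p-1})\ge H(B_{v+p-1}|G,Y_p,B_{<v+p-1})+H(Z|G,Y_p,B_{<v+p}).$$
Summing over $p\le L$ gives
$$z_k(k+v\Delta)\ge\sum_{p=1}^LH(B_{v+p-1}|G,Y_p,B_{<v+p-1}).$$

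Now sum over $v$. By the chain rule, the terms with a given $p$ add up to $H(W|G,Y_p,B_{<p-1})$. This is nonnegative and at least $\varphi_k(k)-p\Delta r_k-(p-1)\Delta$. The terms with $p>L$ in the statement vanish. ∎

### B. Separable placements

Let $t=KM/N$. Apply Lemma 7, with $k=0$ and $\Delta=1$, to the library of the first $K$ files, conditioning throughout on the other files. Separability gives $z_0(v)\le(K-v)M/N$. So for $1\le j\le K$,
$$\frac{t(K+1)}2\ge\sum_{p=1}^j\big(K+1-p(R+1)\big).$$
Equivalently,

$$R+1\ge\frac{(K+1)(2j-t)}{j(j+1)}.\tag{8}$$

For $t\in[j-1,j]$, the right side equals $(K+1)h(t)$. This proves (b). ∎

### C. Arbitrary placements

Define
$$\rho_k=r_k+1,\qquad S_k=\sum_{j=k}^N\varphi_k(j),\qquad y_k=\big(N-k(M+1)\big)^+\le\varphi_k(k).$$
Note that $S_0=N(N+1)/2$ and $y_s=0$. We show that the product $\rho_kS_k$ decreases quickly for $0\le k<s$.

*Decrease of $S_k$.* The choice of $\Delta$ satisfies the hypothesis of Lemma 7. Since $z_k$ is nonincreasing and at most $M$,
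$$\Delta\sum_{v=0}^{L-1}z_k(k+v\Delta)\le\Delta M+\sum_{j>k}z_k(j)\le\Delta M+S_k-S_{k+1}.$$
By Lemma 7 and (5), the left side is at least $y_k^2/(2\rho_k)-\Delta y_k/2$. As $\rho_k\le\rho_0$,

$$\rho_k(S_k-S_{k+1})\ge\frac{y_k^2}2-\rho_0\Delta\Big(\frac{y_k}2+M\Big).\tag{9}$$

*Decrease of $\rho_k$.* Let $e=H(W_{k+1}|Z_{\le k+1},W_{\le k})$. By (1), $\rho_k-\rho_{k+1}\ge e$. By symmetry of the files, $\varphi_{k+1}(j)-\varphi_{k+1}(j+1)\le e$ for $j\ge k$. Since $\varphi_{k+1}(N)=0$, it follows that $S_{k+1}\ge\sum_{i\ge0}(y_{k+1}-ie)^+$. Hence

$$(\rho_k-\rho_{k+1})S_{k+1}\ge\frac{y_{k+1}^2}2.\tag{10}$$

The left sides of (9) and (10) add up to $\rho_kS_k-\rho_{k+1}S_{k+1}$. Summing over $k<s$ gives
$$\rho_0S_0\ge\sum_{k<s}\frac{y_k^2+y_{k+1}^2}2-\rho_0\Delta\sum_{k<s}\Big(\frac{y_k}2+M\Big).$$

The first sum is a trapezoidal sum of a convex function. It is therefore at least
$$\int_0^s\big((N-x(M+1))^+\big)^2\,dx=\frac{N^3}{3(M+1)} .$$
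Since $y_k\le N(1-k/s)$ and $sM\le2N$, the second sum is at most $N(s+9)/4$. Thus
$$(R+1)\Big(\frac{N(N+1)}2+\frac{\Delta N(s+9)}4\Big)\ge\frac{N^3}{3(M+1)},$$
which is (c). ∎
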